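\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem*{queA}{Question A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{step}{Step}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sbs}{\subseteq}

\title{The least number of zeros of a character of a $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A. Moret\'o and G. Navarro \cite{mn} have asked how few zeros a nonlinear
irreducible character of a finite $p$-group can have. The purpose of this note
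is to answer their question. If $\chi$ is a character of $G$, we write
$z(\chi)$ for the number of elements $g\in G$ with $\chi(g)=0$.

\begin{queA}
Let $p$ be a prime and let $n\geq3$. What is the least value of $z(\chi)$, as
$\chi$ runs over the nonlinear irreducible characters of the groups of order
$p^n$?
\end{queA}

Such a character is induced from a maximal subgroup, and it vanishes outside
that subgroup. The least value therefore has the form
$$
p^n-p^{n-1}+e(p,n)
$$
with $e(p,n)\geq0$, and the problem is to find $e(p,n)$.

A. R. Miller \cite{mil} showed that a nonlinear irreducible character of a
nilpotent group vanishes on more than half of the group. Moret\'o and Navarro
proved that $e(p,n)\geq p^2-p$, and that $e(2,n)=2$ (Theorems A and B of
\cite{mn}). They also found that their bound is not always attained: for the
groups of order $5^5$ it gives $2520$ zeros, while the true minimum is $2600$.
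They suspected that the minimum would be hard to find in general.

Every permutation of the field $\F_p$ is given by a unique polynomial of degree
less than $p$. Let $N_p(d)$ be the number of permutations for which this
polynomial has degree at most $d$. Our answer to Question A is the following.

\begin{thmB}
For every prime $p$ and every $n\geq3$,
$$
e(p,n)=\min_{1\leq d\leq n-2}\ p^{\,n-2-d}N_p(d).
$$
If $|G|=p^n$ and $\chi\in\Irr(G)$ is nonlinear, then $\chi$ has the least
possible number of zeros if and only if $\chi(1)=p$ and $G/\Ker\chi$ has
nilpotence class $d+1$ for some $d$ at which this minimum is attained.
\end{thmB}

For each prime, the answer takes a closed form for all but finitely many $n$.

\begin{thmC}
Suppose that $n\geq3$ and $n\geq 2p-4$. Then every nonlinear irreducible
character of a group of order $p^n$ has at least
$$
p^n-p^{n-1}+p!
$$
zeros. This number is attained, and the characters that attain it are exactly
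the faithful irreducible characters of the groups of maximal class with an
abelian maximal subgroup.
\end{thmC}

For $p\leq3$ we have $p!=p^2-p$, so the improvement on the bound of \cite{mn}
concerns the primes $p\geq5$. When $n<2p-4$, Theorem B is still exact, but we do
not evaluate the numbers $N_p(d)$ in general. They cannot be avoided: by Theorem
B, to decide whether $e(p,n)=p^2-p$ is to decide whether $N_p(n-2)=N_p(1)$. At
the end of the note we list the values of $e(p,n)$ for $p\leq7$ and for $n\leq6$.

Theorems B and C are consequences of two further results. The first says that
the number of zeros of a character of degree $p$ depends only on the order of
the group and on one nilpotence class.

\begin{thmD}
Let $|G|=p^n$, let $\chi\in\Irr(G)$ have degree $p$, and let $c$ be the
nilpotence class of $G/\Ker\chi$. Then
$$
z(\chi)=p^n-p^{n-1}+p^{\,n-c-1}N_p(c-1).
$$
\end{thmD}

The second gives the sharp proportion of zeros in every degree. Its case $k=1$
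contains the bound of Moret\'o and Navarro.

\begin{thmE}
Let $G$ be a finite $p$-group and let $\chi\in\Irr(G)$ have degree $p^k$, where
$k\geq1$. Then
$$
z(\chi)\geq\frac{p-p^{1-2k}}{p+1}\,|G|+(p-1)|\Z(\chi)|.
$$
For no $p$ and $k$ can the coefficient of $|G|$ be increased.
\end{thmE}

Our method comes from the work of E. Adan-Bante, M. Loukaki and A. Moret\'o
\cite{alm} on homogeneous products of characters. In Steps 7 and 8 of the proof
of their Theorem B, they evaluate a character induced from a subgroup of index
$p$ at an element $w$ whose conjugates are $wa^iz^{i(i-1)/2}$. The value is a
nonzero multiple of an exponential sum with quadratic phase, and so it is not
zero. Their Lemma 2.1 may be read as the case of a linear phase, where the sum
does vanish. We continue this computation up the central series. For a character
of degree $p$ it turns out that every polynomial of the permitted degree occurs
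as a phase, that all occur equally often, and that no other element of the
maximal subgroup is a zero.

Permutation polynomials were brought into this subject by Moret\'o and
J.~Sangroniz \cite{ms}, in their study of the $p$-groups with a character that
vanishes on very few conjugacy classes. The link between these polynomials and
the zeros in groups of maximal class is due to them. Lemma \ref{union} below is a
statement about fixed-point-free elements in transitive $p$-groups, a topic
studied in \cite{bos}, and we claim no novelty for it. Our notation for
characters is that of \cite{isa}.

\section{Proof of Theorem D}

Two preliminary facts are required. The first is well known.

\begin{lem}\label{roots}
Let $\epsilon_0,\dots,\epsilon_{p-1}$ be complex roots of unity of $p$-power
order, with $\epsilon_0=1$. Their sum is zero if and only if they are the $p$
distinct $p$th roots of unity.
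\end{lem}

\begin{proof}
Only the necessity needs proof. Choose a primitive $p^m$th root of unity $\xi$,
with $m\geq1$, such that $\epsilon_i=\xi^{r_i}$, where $0\leq r_i<p^m$ and
$r_0=0$. If the sum is zero, then
$$
\sum_{i=0}^{p-1}x^{r_i}=R(x)\sum_{j=0}^{p-1}x^{jp^{m-1}}
$$
for some integer polynomial $R$, because the last sum is the minimal polynomial
of $\xi$. The degree of $R$ is less than $p^{m-1}$, so the coefficients on the
left are those of $R$, repeated $p$ times. Hence the coefficients of $R$ are
nonnegative, their sum is $1$, and the constant term is not zero. This forces
$R=1$.
\end{proof}

\begin{lem}\label{tau}
Let $A$ be an abelian subgroup of index $p$ in a finite $p$-group $G$, and let
$g\in G-A$. Define $\tau\in\End(A)$ by $\tau(a)=a^{-1}a^g$. The following hold
for all $a\in A$.\\
{\rm (a)} $a^{g^i}=\prod_{j=0}^{i}\tau^j(a)^{\binom ij}$ for every $i\geq0$.\\
{\rm (b)} $\tau^p(a)=1$ if and only if $\tau(a)^p=1$.
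\end{lem}

\begin{proof}
In the ring $\End(A)$, conjugation by $g$ is $1+\tau$, and (a) is the binomial
theorem. Since $g^p\in A$, we have $(1+\tau)^p=1$. This can be written as
$$
\tau^p=-p\,u\,\tau,\qquad\text{where}\quad
u=\sum_{j=1}^{p-1}\frac1p\binom pj\tau^{j-1}.
$$
As $A$ is a $p$-group, this equation shows that $\tau$ is nilpotent. Now $u$ is
an integer polynomial in $\tau$ with constant term $1$, so it is invertible. Thus
$\tau^p$ and $p\tau$ have the same kernel, which is (b).
\end{proof}

We restate Theorem D and prove it.

\begin{teo}\label{degp}
Assume that $G$ has order $p^n$, that $\chi\in\Irr(G)$ has degree $p$, and that
$G/\Ker\chi$ has class $c$. Then $z(\chi)=p^n-p^{n-1}+p^{\,n-c-1}N_p(c-1)$.
\end{teo}

\begin{proof}
Passing to $G/\Ker\chi$ divides both sides by $|\Ker\chi|$, so we may suppose
that $\chi$ is faithful. Then $Z=\Z(G)$ is cyclic and $c\geq2$. Since $p$-groups
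are monomial, $\chi=\lambda^G$ for a linear character $\lambda$ of a subgroup $A$
of index $p$. This subgroup is normal, so $\chi$ vanishes on the $p^n-p^{n-1}$
elements of $G-A$. In particular, $Z\sbs A$. It remains to count the zeros in $A$.

Fix $g\in G-A$. In the induced representation, an element $a\in A$ acts as a
diagonal matrix with entries $\lambda(a^{g^i})$, for $0\leq i<p$. It follows that
$A$ is abelian, and that $a\in Z$ if and only if these $p$ entries are equal.
Let $\tau$ be as in Lemma \ref{tau}, and put $A_j=\Ker\tau^j$. Note that
$A_1=\C_A(g)=Z$.

\setcounter{step}{0}

\begin{step}
$A_c=A$, and $|A_j:Z|=p^{j-1}$ for $1\leq j\leq c$. In particular, $|Z|=p^{n-c}$.
\end{step}

Since $A$ is abelian and $G=A\langle g\rangle$, the lower central series of $G$ is
given by $\gamma_{j+1}(G)=\tau^j(A)$ for $j\geq1$. Hence $A_{c-1}<A_c=A$. Once two
consecutive kernels $A_j$ agree, all later ones do. Therefore
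$A_1<A_2<\dots<A_c$.

Let $j\geq1$ and $a\in A_{j+1}$. Put $b=\tau^{j-1}(a)$ and $y=\tau^j(a)$. Then
$y\in Z$ and $b^g=by$, so $b=b^{g^p}=by^p$ and $y^p=1$. Thus $\tau^j$ embeds
$A_{j+1}/A_j$ in the unique subgroup of order $p$ of $Z$. Each of the strict
inclusions above has index $p$, as required.

\begin{step}
If $a\in A$ and $\chi(a)=0$, then $a\in A_p$.
\end{step}

By Lemma \ref{roots}, all of the numbers $\lambda(a^{g^i})/\lambda(a)$ are $p$th
roots of unity. The diagonal entries of $a^p$ are then equal, and so $a^p\in Z$.
Hence $\tau(a)^p=\tau(a^p)=1$, and Lemma \ref{tau}(b) gives $a\in A_p$.

\medskip

Put $d=\min(c,p)-1$. By Step 1, we have $A_p=A_{d+1}$ and $|A_p:Z|=p^d$. Let $V$ be
the additive group of the polynomials in $\F_p[x]$ of degree at most $d$ with zero
constant term, and fix a primitive $p$th root of unity $\zeta$.

\begin{step}
There is a surjective homomorphism $a\mapsto f_a$ from $A_p$ onto $V$, with kernel
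$Z$, such that $\lambda(a^{g^i})=\lambda(a)\zeta^{f_a(i)}$ for $0\leq i<p$.
\end{step}

Let $a\in A_p$. Lemma \ref{tau}(b) gives $\tau(a)^p=1$, and so $\tau^j(a)^p=1$ for
all $j\geq1$. We can therefore write $\lambda(\tau^j(a))=\zeta^{t_j}$ with
$t_j\in\F_p$. Also, $\tau^j(a)=1$ for $j>d$. Since $d<p$, the formula
$$
f_a(x)=\sum_{j=1}^{d}t_j\,\frac{x(x-1)\cdots(x-j+1)}{j!}
$$
defines an element of $V$, and Lemma \ref{tau}(a) shows that
$\lambda(a^{g^i})=\lambda(a)\zeta^{f_a(i)}$.

Each $t_j$ depends homomorphically on $a$, and hence so does $f_a$. A polynomial
of degree less than $p$ is zero exactly when it vanishes on $\F_p$. So $f_a=0$ if
and only if the diagonal entries of $a$ are equal, that is, if and only if
$a\in Z$. The map is onto because $|V|=p^d=|A_p:Z|$.

\begin{step}
$\chi$ has exactly $p^{\,n-c-1}N_p(c-1)$ zeros in $A$.
\end{step}

For $a\in A_p$ we have
$$
\chi(a)=\lambda(a)\sum_{i=0}^{p-1}\zeta^{f_a(i)}.
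$$
By Lemma \ref{roots}, this is zero if and only if $f_a$ permutes $\F_p$. Adding a
constant to a permutation polynomial gives another one, so $V$ contains exactly
$N_p(d)/p$ permutation polynomials. By Steps 2 and 3, the number of zeros in $A$
is $|Z|N_p(d)/p=p^{\,n-c-1}N_p(d)$.

Finally, $N_p(d)=N_p(c-1)$. Indeed, either $d=c-1$, or else $c-1>d=p-1$ and both
numbers equal $p!$. This finishes the proof.
\end{proof}

\section{Proof of Theorem E}

For $k\geq0$ put
$$
s_k=\frac{1+p^{1-2k}}{p+1}.
$$
Then $s_0=1$ and $s_k=s_{k-1}-(p-1)p^{1-2k}$ for $k\geq1$. The coefficient of $|G|$
in Theorem E is $1-s_k$.

\begin{lem}\label{union}
Let $H$ be a subgroup of index $p^k$ in a finite $p$-group $G$. Then the union of
the conjugates of $H$ has at most $s_k|G|$ elements.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $M$ be a maximal
subgroup of $G$ containing $H$, and let $S$ be the union of the $M$-conjugates of
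$H$. By induction, $|S|\leq s_{k-1}|M|$. If $g\in G-M$, then the union of the
$G$-conjugates of $H$ is $S\cup S^g\cup\dots\cup S^{g^{p-1}}$.

As $M$ is normal, it contains every $H^{g^i}$, and so
$$
|S\cap S^{g^i}|\geq|H\cap H^{g^i}|\geq\frac{|H|^2}{|M|}=p^{2-2k}|M|.
$$
The size of the union is therefore at most
$$
|S|+(p-1)\bigl(|S|-p^{2-2k}|M|\bigr)\leq\bigl(s_{k-1}-(p-1)p^{1-2k}\bigr)|G|=s_k|G|.
\qedhere
$$
\end{proof}

We also use Lemma 2.1 of \cite{alm}, which reads as follows.

\begin{lem}\label{linear}
Let $\chi$ be an irreducible character of a finite $p$-group $G$, and let
$Z\sbs Y$ be normal subgroups of $G$ with $|Y:Z|=p$. If $\Z(\chi)$ contains $Z$ but
not $Y$, then $\chi(y)=0$ for all $y\in Y-Z$.
\end{lem}

\begin{proof}[Proof of Theorem E]
As in Theorem \ref{degp}, we may suppose that $\chi$ is faithful. Then
$Z=\Z(\chi)$ is the center of $G$, and $Z<G$. Choose a normal subgroup $Y$ of $G$
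containing $Z$ with $|Y:Z|=p$. Note that $Y$ is abelian. Let $\mu$ be an
irreducible constituent of $\chi_Y$, let $T$ be its stabilizer in $G$, and let
$\psi\in\Irr(T)$ be the Clifford correspondent of $\chi$ over $\mu$. Write
$\psi=\lambda^T$, where $\lambda$ is a linear character of a subgroup $H$ of $T$.
Then $\chi=\lambda^G$ and $|G:H|=p^k$.

Let $S$ be the union of the $G$-conjugates of $H$. The character $\chi$ vanishes on
$G-S$, and $|G-S|\geq(1-s_k)|G|$ by Lemma \ref{union}. If $y\in Y$, then
$\psi(y)=\psi(1)\mu(y)\neq0$, so $y$ lies in a $T$-conjugate of $H$. Thus
$Y\sbs S$. By Lemma \ref{linear}, the $(p-1)|Z|$ elements of $Y-Z$ are further
zeros of $\chi$. This proves the inequality.

We now show that the coefficient is best possible. Let $P$ be the group of the
maps $x\mapsto ax+b$ of $\mathbb{Z}/p^k\mathbb{Z}$ with $a\equiv1\pmod p$. It is
transitive, of order $p^{2k-1}$. Such a map has a fixed point if and only if $b$
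is a multiple of $a-1$. Counting according to the power $p^j$ that exactly divides
$a-1$, and treating $a=1$ separately, we find that the number of elements of $P$
with a fixed point is
$$
1+\sum_{j=1}^{k-1}(p-1)p^{k-j-1}\cdot p^{k-j}=\frac{p^{2k-1}+1}{p+1}=s_k|P|.
$$

For $m\geq1$, let $G$ be the $p$-group of all monomial matrices of size $p^k$ whose
underlying permutation lies in $P$ and whose nonzero entries are $p^m$th roots of
unity. Let $\chi$ be the trace. The diagonal subgroup acts on the coordinate lines
through distinct linear characters, and $G$ permutes these lines transitively.
Hence $\chi$ is irreducible of degree $p^k$.

Fix a permutation in $P$ with a fixed point $x$, and fix all entries of the matrix
except the diagonal entry in position $x$. At most one of the $p^m$ choices for
that entry makes the trace zero. Therefore $z(\chi)/|G|\leq1-s_k+p^{-m}$, and $m$
is arbitrary.
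\end{proof}

\section{Proof of Theorems B and C}

We first record the values of $N_p(d)$ that we need.

\begin{lem}\label{count}
Let $p$ be a prime and let $d\geq1$.\\
{\rm (a)} $N_p(d)\geq p(p-1)$, with equality if $d\leq2$.\\
{\rm (b)} $N_p(d)=p!$ if $d\geq p-2$.
\end{lem}

\begin{proof}
Both parts are clear for $p=2$, so let $p$ be odd. The $p(p-1)$ polynomials of
degree $1$ are permutations. A quadratic $ax^2+bx+c$ is not, since it takes the
same value at $x$ and at $-x-b/a$. This gives (a). If $f$ has degree less than
$p$, then $\sum_{x\in\F_p}f(x)$ is the negative of the coefficient of $x^{p-1}$
in $f$. This sum is zero when $f$ is a permutation, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $1\leq d\leq n-2$, put $e_d=p^{\,n-2-d}N_p(d)$. Let $|G|=p^n$ and let
$\chi\in\Irr(G)$ be nonlinear. If $\chi(1)=p$, then the class of $G/\Ker\chi$ is
$d+1$ for some $d$ with $1\leq d\leq n-2$, and Theorem D says that
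$z(\chi)=p^n-p^{n-1}+e_d$.

Every $d$ in this range occurs. To see this, let $\zeta$ be a primitive $p$th root
of unity and let $A=\mathbb{Z}[\zeta]/(1-\zeta)^{d+1}$, an additive group of order
$p^{d+1}$. Let $M$ be the semidirect product of $A$ with a group of order $p$ whose
generator acts as multiplication by $\zeta$. Then $M$ has order $p^{d+2}$ and class
$d+1$, and its center has order $p$. So $M$ has a faithful irreducible character,
and this character has degree $p$ by It\^o's theorem (Theorems 2.32 and 6.15 of
\cite{isa}). We inflate it to the direct product of $M$ with an abelian group of
order $p^{n-d-2}$.

Suppose now that $\chi(1)\geq p^2$. Then $n\geq5$, because
$\chi(1)^2\leq|G:\Z(G)|$. The numbers $s_k$ decrease with $k$, so Theorem E and
Lemma \ref{count}(a) give
$$
z(\chi)>(1-s_2)p^n=p^n-p^{n-1}+(p-1)p^{n-3}=p^n-p^{n-1}+e_2.
$$
Such a character thus has more zeros than some character of degree $p$ of a group
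of the same order. Both assertions of the theorem follow.
\end{proof}

\begin{proof}[Proof of Theorem C]
The hypotheses imply that $n\geq p$. So $e_{n-2}=N_p(n-2)=p!$ by Lemma
\ref{count}(b). We claim that $e_d>p!$ for $1\leq d<n-2$. If $d\geq p-2$, this is
clear from the same lemma. Otherwise $p\geq5$ and $d\leq p-3$, so that
$n-2-d\geq p-3$. Then Lemma \ref{count}(a) yields
$$
e_d\geq p^{\,p-3}\,p(p-1)>(p-2)!\,p(p-1)=p!.
$$

By Theorem B we have $e(p,n)=p!$, and $\chi$ attains the minimum if and only if
$\chi(1)=p$ and $G/\Ker\chi$ has class $n-1$. In that case $\chi$ is faithful and
$G$ has maximal class. Also, $G$ has an abelian maximal subgroup, as we saw in the
proof of Theorem \ref{degp}. Conversely, a faithful irreducible character of such a
group has degree $p$ by It\^o's theorem, and so it attains the minimum.
\end{proof}

We close with some explicit values. By Theorem C, we have $e(2,n)=2$ and $e(3,n)=6$
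for all $n\geq3$. For $p\geq5$ we use Dickson's list of the permutation polynomials
of small degree (Table 7.1 of \cite{ln}). Up to replacing $f(x)$ by $af(x+b)+c$
with $a\neq0$, the only one of degree $3$ is $x^3$, for $p\equiv2\pmod 3$, and the
only ones of degree $4$ are $x^4\pm3x$, for $p=7$. Each of these accounts for
$p^2(p-1)$ permutations. Together with Lemma \ref{count}, Theorem B now gives the
following values of $e(p,n)$ for $p\geq5$.
$$
\begin{array}{l|ccccc}
 & n=3,4 & n=5 & n=6 & n=7 & n\geq8\\ \hline
p=5 & 20 & 100 & 120 & 120 & 120\\
p=7 & 42 & 42 & 294 & 2058 & 5040\\
p\equiv1\pmod 3,\ p>7 & p^2-p & p^2-p & p^2-p & &\\
p\equiv2\pmod 3,\ p>5 & p^2-p & p^3-p^2 & p^3-p & &
\end{array}
$$
In particular, the minimum for the groups of order $5^5$ is $5^5-5^4+100=2600$, in
agreement with the value reported in \cite{mn}.

\end{document}
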